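\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}
\title[Hamilton--Jacobi equations with shocks]{Well-posedness and fattening for Hamilton--Jacobi equations with shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t+H(u,\nabla u)=0$ with no monotonicity in $u$, so that shocks form. In every dimension, we prove that Giga's proper solutions exist globally for all bounded uniformly continuous data. If any constant outside a countable set is added to the datum, the solution is unique and is the vanishing viscosity limit. For the bunching equation $u_t+f(u)|\nabla u|=0$, uniqueness holds for all bounded Lipschitz data if and only if $f$ never passes from positive to negative values. Otherwise it fails for some smooth datum, already on the line.
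\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{align}
u_t+H(u,\nabla u)&=0 &&\text{in } \R^n\times(0,\infty),\label{E}\\
u(\cdot,0)&=u_0 &&\text{in } \R^n,\label{I}
\end{align}
where $u_0$ belongs to the space $BUC(\R^n)$ of bounded uniformly continuous functions. Our hypotheses on $H:\R\times\R^n\to\R$ are as follows.
\begin{enumerate}
\item[(A1)] There is $L>0$ such that, for all $r,r',p,p'$,
\[
|H(r,p)-H(r',p')|\le L(1+|p|)|r-r'|+L|p-p'|.
\]
\item[(A2)] The limit $H_\infty(r,p):=\lim_{s\to\infty}H(r,sp)/s$ exists for all $(r,p)$.
\end{enumerate}
We do not assume that $H$ is monotone in $r$ or convex in $p$, and \eqref{E} need not be a conservation law. The main example is
\begin{equation}\label{B}
u_t+f(u)|\nabla u|=0,
\end{equation}
for which we require that
\begin{enumerate}
\item[(A3)] $f\in C^1(\R)$, and $f$ and $f'$ are bounded.
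\end{enumerate}

Equation \eqref{B} is a simple model of step bunching on a crystal surface of height $u$. The set $\{u\le h\}$ expands with normal velocity $f(h)$. Unless $f$ is nondecreasing, one level can catch up with another, and a smooth surface develops a jump. The standard theory of viscosity solutions \cite{CIL} does not determine the speed of this jump, and Kruzhkov's theory \cite{K} does not apply because the equation is not in divergence form.

We briefly review what is known. Giga \cite{G} introduced \emph{proper solutions}, which are viscosity solutions subject to an additional test at jumps; see Definition \ref{def}. He proved several comparison principles, including a weak one for strictly ordered data. He also constructed a unique global proper solution as the limit of
\begin{equation}\label{V}
u^\ep_t+H(u^\ep,\nabla u^\ep)=\ep\Delta u^\ep,\qquad u^\ep(\cdot,0)=u_0,
\end{equation}
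when the evolution is monotone in time or the datum is monotone in a suitable sense, under additional technical assumptions. A level set method for computing proper solutions was developed in \cite{TGO,GG1}, and an introduction to the theory is given in \cite{GG2}. To our knowledge, existence, uniqueness and the convergence of \eqref{V} have remained open outside these monotone situations. We prove existence in general, prove uniqueness and convergence for generic data, and show that uniqueness for all data is false.

Our starting point is the method of Kagaya, Liu and Mitake \cite{KLM}, who treated a nonlocal version of \eqref{B} in which the speed is nondecreasing in the level. They freeze a level $h$ and describe the sublevel set as a parallel set of its initial position, so that only a scalar distance remains to be found. Speed is traded for a change of time, separately on the two sides of the level $\ol h$ where it changes sign. Maximal and minimal distances arise as one-sided limits in $h$, and fattening is read off from the gap between them.

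Here is how the idea survives when levels collide. The levels in a jump from $a$ to $b$ travel together, with velocity
\[
f[a,b]:=\frac1{b-a}\int_a^b f(r)\,dr .
\]
A sublevel set is then no longer parallel to its initial position. However, shifting the interval $[a,b]$ by $\mu$ changes $f[a,b]$ by at most $|\mu|\sup|f'|$, however high the jump is. Suppose that, for every $h$, the set $\{u\le h+\mu\}$ of one solution contains the parallel set at distance $\delta(t)$ of the set $\{v\le h\}$ of another. Then we still expect the scalar inequality $\delta'\ge-|\mu|\sup|f'|$. Theorem \ref{thm:comp} makes this precise, and allows $u$ and $v$ to solve different equations.

We write $u^*$ and $u_*$ for the upper and lower semicontinuous envelopes of $u$. The first main result applies to all Hamiltonians above.

\begin{thm}\label{thm:main}
Assume (A1), (A2), and let $u_0\in BUC(\R^n)$.
\begin{enumerate}
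\item[{\rm(a)}] Problem \eqref{E}, \eqref{I} has an upper semicontinuous proper solution $u^+$ and a lower semicontinuous proper solution $u^-$ such that $u^-\le u\le u^+$ for every proper solution $u$.
\item[{\rm(b)}] Call the datum \emph{non-fattening} if
\begin{equation}\label{NF}
u^+=u^-\ \text{a.e.},\qquad (u^+)_*=u^-,\qquad (u^-)^*=u^+ .
\end{equation}
Then $u_0+c$ is non-fattening for all but countably many $c\in\R$.
\item[{\rm(c)}] If $u_0$ is non-fattening, then every proper solution $u$ satisfies $u^*=u^+$ and $u_*=u^-$, and is continuous at almost every point. As $\ep\to0$, the solutions of \eqref{V} converge to $u$ in $L^1_{\rm loc}$, and uniformly on every compact set of continuity points of $u$.
\end{enumerate}
\end{thm}

Thus \eqref{NF} means uniqueness, apart from the choice of values on the shocks. For \eqref{B} we can say exactly when exceptional data occur.

\begin{thm}\label{thm:class}
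Assume (A3) and consider \eqref{B} in any dimension $n\ge1$.
\begin{enumerate}
\item[{\rm(a)}] Suppose that there is no pair $r_1<r_2$ with
\begin{equation}\label{sign}
f(r_1)>0>f(r_2).
\end{equation}
Then every bounded Lipschitz datum is non-fattening.
\item[{\rm(b)}] Suppose that \eqref{sign} holds for some $r_1<r_2$. Then there is a smooth datum $u_0:\R^n\to[r_1,r_2]$, with bounded derivatives, that has two proper solutions which differ on a nonempty open set.
\end{enumerate}
\end{thm}

In (a), the speed may change sign and may vanish on any closed set, so neither the datum nor the evolution has to be monotone. Part (b) applies to $u_t=u|u_x|$, which agrees with a Burgers equation wherever $u$ is monotone; see Example \ref{ex}. Two questions are not answered here: whether (a) extends to all of $BUC(\R^n)$, and whether the whole family $u^\ep$ converges for the exceptional data.

Section \ref{sec:2} contains the definitions, the comparison theorem, the analysis of \eqref{V} and the proof of Theorem \ref{thm:main}. Theorem \ref{thm:class} is proved in Section \ref{sec:3}. The proof of the comparison theorem is postponed to Appendix \ref{app}.

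\section{Maximal and minimal proper solutions}\label{sec:2}

\subsection{Preliminaries}
We write $z=(x,t)$ and $D=(\nabla,\partial_t)$, and use $\vee$ and $\wedge$ for maximum and minimum. The function $H_\infty$ is positively one-homogeneous in $p$, and
\[
|H_\infty(r,p)-H_\infty(r',p')|\le L|p||r-r'|+L|p-p'|.
\]
By (A1), the convergence in (A2) is locally uniform. Hence for all $M,\eta>0$ there is $C>0$ such that
\begin{equation}\label{rec}
|H(r,p)-H_\infty(r,p)|\le\eta|p|+C\qquad\text{for } |r|\le M,\ p\in\R^n .
\end{equation}
For $a<b$ we put
\[
H[a,b](p):=\frac1{b-a}\int_a^bH_\infty(r,p)\,dr .
\]
All sub- and supersolutions below are defined on $\R^n\times[0,\infty)$ and are bounded on $\R^n\times[0,T]$ for each $T$.

\begin{defn}[Giga \cite{G}]\label{def}
An upper semicontinuous viscosity subsolution $u$ of \eqref{E} is a \emph{proper subsolution} if it passes the following test. Whenever $t_0>0$, $a<u(z_0)$, $\varphi$ is smooth, $\varphi(z_0)=0$, and $u\le a$ on $\{\varphi<0\}$ near $z_0$, we have
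\begin{equation}\label{sub}
\varphi_t(z_0)+H[a,u(z_0)](\nabla\varphi(z_0))\le0 .
\end{equation}

A lower semicontinuous viscosity supersolution $v$ is a \emph{proper supersolution} if, whenever $t_0>0$, $b>v(z_0)$, $\varphi$ is smooth, $\varphi(z_0)=0$, and $v\ge b$ on $\{\varphi>0\}$ near $z_0$, we have
\begin{equation}\label{super}
\varphi_t(z_0)+H[v(z_0),b](\nabla\varphi(z_0))\ge0 .
\end{equation}

A function $u$ is a \emph{proper solution} of \eqref{E}, \eqref{I} if $u^*$ is a proper subsolution, $u_*$ is a proper supersolution, and $u^*=u_*=u_0$ at $t=0$.
\end{defn}

The definition is local. Moreover, $u$ is a proper subsolution for $H$ if and only if $-u$ is a proper supersolution for $-H(-r,-p)$.

\begin{rem}
In \cite{G} the test is phrased with moving surfaces and a convexified Hamiltonian. This amounts to requiring \eqref{sub} for every level in $[a,u(z_0))$, which is the same condition, since a test at level $a$ is also a test at each of these levels.

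Allowing $\nabla\varphi(z_0)=0$ adds nothing. Indeed, suppose that $\nabla\varphi(z_0)=0$ and $\varphi_t(z_0)>0$. Then $u\le a$ on $B_{2L\tau}(x_0)\times\{t_0-\tau\}$ for small $\tau>0$. Since $u_t-L|\nabla u|\le C$ in the viscosity sense, finite speed of propagation gives $u(z_0)\le a+C\tau$. This contradicts $a<u(z_0)$.
\end{rem}

The next theorem is a quantitative form of the weak comparison principle of \cite{G}, for two Hamiltonians. Its conclusion says that $\{u(\cdot,t)\le h+\eta+\lambda t\}$ contains the open parallel set of $\{v(\cdot,t)\le h\}$ at distance $R-\kappa t$, for every $h$.

\begin{thm}[Comparison of parallel sets]\label{thm:comp}
Let $H^1,H^2$ satisfy (A1), (A2). Let $u$ be a proper subsolution for $H^1$ and $v$ a proper supersolution for $H^2$, with $|u|,|v|\le M$ on $\R^n\times[0,T]$. Let $R>0$, $\kappa,\lambda\ge0$ and $\eta,\gamma\in\R$ satisfy $\eta+\lambda T<\gamma$, and suppose that
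\begin{equation}\label{HH}
H^2(r',p)-H^1(r,p)\le\kappa|p|+\lambda
\end{equation}
whenever $p\in\R^n$, $|r|,|r'|\le M+|\eta|$ and $\eta\le r-r'\le\gamma$. If $u(x,0)-v(y,0)\le\eta$ for $|x-y|\le R$, then
\[
u(x,t)-v(y,t)\le\eta+\lambda t\qquad\text{for } 0\le t<T,\ \ |x-y|+\kappa t<R .
\]
\end{thm}

The proof is in Appendix \ref{app}. We first use the theorem to recover weak comparison in our setting.

\begin{cor}\label{cor:weak}
Assume (A1), (A2). Let $u$ and $v$ be a proper subsolution and a proper supersolution of \eqref{E}. If $u(\cdot,0)\le u_0$ and $v(\cdot,0)\ge u_0+c$ for some $u_0\in BUC(\R^n)$ and $c>0$, then $u<v$ in $\R^n\times[0,\infty)$.
\end{cor}

\begin{proof}
For small $g>0$ we have $u(x,0)-v(y,0)\le-g$ whenever $|x-y|\le g$. Apply Theorem \ref{thm:comp} with
\[
R=g,\quad \eta=-g,\quad \gamma=0,\quad \kappa=\lambda=Lg,\quad T=1/(2L).
\]
For $t\le1/(4L)$ it gives $u(x,t)-v(y,t)\le-g/2$ whenever $|x-y|\le g/2$. The time step does not depend on $g$, so we can iterate.
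\end{proof}

\subsection{Vanishing viscosity limits}
Under (A1), problem \eqref{V} has a unique classical solution that is bounded on bounded time intervals; see \cite{LSU} for the parabolic theory. We compare it with functions of $t$ alone and with mollifications of $u_0$. For $\ep\le1$ and each $\sigma>0$, the maximum principle gives
\begin{equation}\label{apriori}
\begin{aligned}
|u^\ep(x,t)|&\le(\|u_0\|_\infty+|H(0,0)|t)e^{Lt} &&(t\ge0),\\
|u^\ep(x,t)-u_0(x)|&\le\sigma+C_\sigma t &&(0\le t\le1).
\end{aligned}
\end{equation}
Here $C_\sigma$ depends on $u_0$ only through its sup norm and its modulus of continuity.

We denote the half-relaxed limits of Barles and Perthame \cite{BP} by $\limsup^*$ and $\liminf_*$. The proof below uses a viscous wave profile as a barrier, a classical device in front propagation; compare \cite{BSS,G}. We choose the lower end state of the profile by a minimization, so that no structure of $H$ in $r$ is needed.

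\begin{prop}\label{prop:stab}
Assume (A1), (A2). Let $\ep_k\to0$, and let $u_k$ be classical solutions of $u_t+H(u,\nabla u)=\ep_k\Delta u$ that are uniformly bounded on bounded time intervals. Then $\limsup^*u_k$ is a proper subsolution and $\liminf_*u_k$ is a proper supersolution of \eqref{E}. The same holds for a family indexed by $\ep\to0$.
\end{prop}

\begin{proof}
By symmetry it is enough to treat $\ol u:=\limsup^*u_k$. It is a viscosity subsolution by \cite{CIL}. Let $z_0$, $a$, $\varphi$ be as in Definition \ref{def}, and put
\[
b=\ol u(z_0),\qquad \tau=\varphi_t(z_0),\qquad p=\nabla\varphi(z_0).
\]
Suppose that $\tau+H[a,b](p)>0$. After adding $|z-z_0|^2$ to $\varphi$, we have
\begin{equation}\label{strict}
\varphi(z)\ge|z-z_0|^2\qquad\text{for $z$ near $z_0$ with }\ol u(z)>a .
\end{equation}
Passing to a subsequence, we find $z_k\to z_0$ with $u_k(z_k)\to b$. For a family, we likewise choose a sequence that realizes the value $b$.

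\emph{Step 1: the profile.} Fix $\eta>0$ so small that
\[
G(r):=\int_a^r\big(\tau+H_\infty(s,p)-3\eta\big)\,ds
\]
satisfies $G(b)>0=G(a)$. Choose $a<a_1<b<b_1$ with $G(a_1)<\min_{[b,b_1]}G$. Let $a'$ be the largest minimum point of $G$ on $[a_1,b_1]$. Then $a_1\le a'<b$, and the $C^1$ function $q:=G-G(a')$ is positive on $(a',b_1]$ and vanishes at $a'$.

Put $\Lambda=|p|^{-2}$ if $p\ne0$, and $\Lambda=1$ if $p=0$. In the second case $q'=\tau-3\eta>0$. Thus in both cases
\begin{equation}\label{q}
\Lambda|p|^2q'(r)\le q'(r)=\tau+H_\infty(r,p)-3\eta .
\end{equation}
Define
\[
\xi(r):=\int_b^r\frac{ds}{\Lambda q(s)}\qquad\text{for } a'<r\le b_1 .
\]
This function is $C^2$ and increasing, and $\xi(r)\to-\infty$ as $r\downarrow a'$.

\emph{Step 2: an interior minimum.} Let $C$ be the constant in \eqref{rec}, with $\eta/(1+|p|)$ in place of $\eta$ and with $M$ a bound for the $u_k$ near $z_0$. Set $\tilde u_k=u_k-C(t-t_0)$. Let $B$ be the closed ball of radius $\delta$ about $z_0$, where $\delta$ is so small that \eqref{strict} holds on $B$ and
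\[
C\delta<a_1-a,\qquad \ol u+C\delta<b_1\ \text{ and }\ |\nabla\varphi|\le1+|p|\ \text{ on } B.
\]
For large $k$ we have $\tilde u_k<b_1$ on $B$, and
\[
\Phi_k:=\varphi-\ep_k\,\xi(\tilde u_k)
\]
attains its minimum over $B\cap\{\tilde u_k>a'\}$.

On this set $u_k>a_1-C\delta>a$. Hence \eqref{strict} and the bound $\xi\le\xi(b_1)$ give $\Phi_k\ge\delta^2/2$ on its intersection with $\partial B$, for large $k$. Since $\Phi_k(z_k)\to0$, the minimum point is interior.

\emph{Step 3: the contradiction.} At the minimum point, let $r=\tilde u_k$ and $N=\Lambda q(r)/\ep_k>0$. Using $\xi''=-\xi'q'/q$, we get
\[
\nabla u_k=N\nabla\varphi,\qquad \partial_tu_k=C+N\varphi_t,\qquad
\ep_k\Delta u_k\le N\big(\ep_k\Delta\varphi+\Lambda q'(r)|\nabla\varphi|^2\big).
\]
By \eqref{rec}, $H(u_k,N\nabla\varphi)\ge NH_\infty(u_k,\nabla\varphi)-N\eta-C$. Inserting these relations in the equation and dividing by $N$, we obtain
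\[
\varphi_t+H_\infty(u_k,\nabla\varphi)-\eta\le\ep_k\Delta\varphi+\Lambda q'(r)|\nabla\varphi|^2 .
\]
Now $|u_k-r|\le C\delta$ and $D\varphi=(p,\tau)+O(\delta)$. So \eqref{q} yields $2\eta\le O(\delta)+O(\ep_k)$, with constants independent of $\delta$ and $k$. This is false for small $\delta$ and large $k$.
\end{proof}

\subsection{Existence and generic uniqueness}
As in \cite{KLM}, the extremal objects are one-sided limits in the height. The counting argument for (b) is familiar from the level set theory of curvature flow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $u^{\ep,c}$ solve \eqref{V} with datum $u_0+c$. Let $\ol u^c$ and $\ul u^c$ be its upper and lower half-relaxed limits as $\ep\to0$. By Proposition \ref{prop:stab} and \eqref{apriori}, they are a proper subsolution and a proper supersolution with initial value $u_0+c$. Corollary \ref{cor:weak} gives
\[
\ul u^c\le\ol u^c<\ul u^{c'}\qquad\text{for } c<c'.
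\]
We can therefore define
\begin{equation}\label{upm}
u^+:=\inf_{c>0}\ol u^c=\inf_{c>0}\ul u^c,\qquad u^-:=\sup_{c<0}\ul u^c=\sup_{c<0}\ol u^c .
\end{equation}
The function $u^+$ is upper semicontinuous and $u^-$ is lower semicontinuous. By Corollary \ref{cor:weak}, every proper subsolution with initial value $u_0$ lies below $u^+$, and every proper supersolution with this initial value lies above $u^-$.

It remains to show that $u^+$ is a proper solution, the case of $u^-$ being symmetric. Since $u^+<\ul u^{1/k}$ and $u^+$ is upper semicontinuous, compactness gives $\ep_k\in(0,1/k)$ such that
\[
u_k:=u^{\ep_k,1/k}\ge u^+\qquad\text{on } \ol{B_k(0)}\times[0,k].
\]
Hence $\limsup^*u_k\ge u^+$ and $\liminf_*u_k\ge(u^+)_*$. On the other hand, $\limsup^*u_k$ is a proper subsolution with initial value $u_0$, so it equals $u^+$. The function $\liminf_*u_k$ is lower semicontinuous and lies below $u^+$, so it equals $(u^+)_*$. Proposition \ref{prop:stab} and \eqref{apriori} now show that $u^+$ is a proper solution.

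(b) Let $u_c^\pm$ be the extremal solutions for $u_0+c$. By Corollary \ref{cor:weak}, $u_c^+<u_{c'}^-$ for $c<c'$. Fix a countable base of bounded, relatively open subsets $U$ of $\R^n\times[0,\infty)$. Let $J$ be any of the monotone functionals
\[
w\mapsto\int_Uw,\qquad w\mapsto\inf_Uw,\qquad w\mapsto\sup_Uw .
\]
The open intervals $(J(u_c^-),J(u_c^+))$, $c\in\R$, are pairwise disjoint, so only countably many are nonempty. Thus, for $c$ outside a countable set, $J(u_c^-)=J(u_c^+)$ for all these $J$. The three types of functionals give the three identities in \eqref{NF}.

(c) The inequalities $u^-\le u\le u^+$ and \eqref{NF} give $u^*=u^+$ and $u_*=u^-$. So the set of continuity points of $u$ is $\{u^+=u^-\}$, which has full measure. Since $u^-\le\ul u^0\le\ol u^0\le u^+$, both half-relaxed limits of $u^\ep$ equal $u$ on this set. This gives uniform convergence on its compact subsets. Convergence in $L^1_{\rm loc}$ follows from \eqref{apriori} and dominated convergence.
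\end{proof}

\begin{rem}
Let $H(r,p)=A(r)\cdot p$ with $A$ bounded and Lipschitz, and let $S$ be the entropy solution operator of \cite{K}. Then $\ul u^c\le S(u_0+c)\le\ol u^c$ a.e., and $S(u_0+c)\to Su_0$ in $L^1_{\rm loc}$ as $c\to0$. By \eqref{upm}, $u^+=u^-=Su_0$ a.e.\ for every $u_0\in BUC(\R^n)$. The non-uniqueness in Theorem \ref{thm:class}(b) is therefore impossible for conservation laws.
\end{rem}

\section{Fattening and non-fattening for the bunching equation}\label{sec:3}

Throughout this section $H(r,p)=f(r)|p|$ with $f$ as in (A3), so that $H[a,b](p)=f[a,b]\,|p|$.

\subsection{Speeds with a threshold level}
Suppose that no pair $r_1<r_2$ satisfies \eqref{sign}. Then $\ol h:=\sup\{r: f(r)<0\}\in[-\infty,\infty]$ has the property
\begin{equation}\label{thr}
f\le0\ \text{ on }(-\infty,\ol h),\qquad f\ge0\ \text{ on }(\ol h,\infty).
\end{equation}
Put $f^+=f\vee0$. We first show that the levels above $\ol h$ do not feel those below it.

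\begin{lem}\label{lem:trunc}
Assume (A3) and \eqref{thr}, with $\ol h$ finite. If $u$ is a proper subsolution of \eqref{B}, then $u\vee\ol h$ is a proper subsolution for $f^+(r)|p|$. The same holds for supersolutions.
\end{lem}

\begin{proof}
Consider a test of $u\vee\ol h$ from above at $z_0$. Suppose first that it is a viscosity test with $u(z_0)\le\ol h$, or a test \eqref{sub} with $a<\ol h$. Then $\varphi$ has a local minimum at $z_0$, so $D\varphi(z_0)=0$ and the required inequality holds. In all other cases it is also a test of $u$, and it involves only levels at which $f=f^+$.

Now let $v$ be a proper supersolution and $w=v\vee\ol h$. Take smooth functions $\theta_k$ with $\theta_k'>0$ that converge locally uniformly to $r\vee\ol h$. Since $f(r)\le f^+(r\vee\ol h)$, the function $\theta_k(v)$ is a viscosity supersolution for $(f^+(r)+o(1))|p|$ on bounded time intervals. By stability, $w$ is a viscosity supersolution for $f^+(r)|p|$.

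Finally, a test \eqref{super} of $w$ at level $b>w(z_0)\ge\ol h$ is also a test of $v$. Moreover, $f[v(z_0),b]\le f^+[w(z_0),b]$ by \eqref{thr}. So \eqref{super} for $v$ implies \eqref{super} for $w$.
\end{proof}

We now speed up time on each side of $\ol h$. Such a change of time is a standard way to rule out fattening when the velocity has a strict sign; compare \cite{BSS,G}. Here the velocity may vanish, and we compensate by the quantitative form of Theorem \ref{thm:comp}.

\begin{proof}[Proof of Theorem \ref{thm:class}(a)]
Let $K>0$ be a Lipschitz constant for $u_0$. We claim that, if $\ol h<\infty$, then
\begin{equation}\label{up}
u^+(x,(1+\delta)t)\vee\ol h\le u^-(x,t)\vee\ol h\qquad\text{for all } x,\ t\ge0,\ \delta>0 .
\end{equation}
Denote the two sides by $u$ and $v$. By Lemma \ref{lem:trunc}, which is not needed if $\ol h=-\infty$, they are a proper subsolution for $H^1=(1+\delta)f^+(r)|p|$ and a proper supersolution for $H^2=f^+(r)|p|$. Both have the $K$-Lipschitz initial value $u_0\vee\ol h$.

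Fix $T$, and a bound $M$ for $|u|$ and $|v|$ up to time $T$. For $0<\gamma<1$, let
\[
\kappa(\gamma):=0\vee\max\big\{f^+(r')-(1+\delta)f^+(r):\ |r|,|r'|\le M+1,\ 0\le r-r'\le\gamma\big\}.
\]
We show that $\kappa(\gamma)=o(\gamma)$ as $\gamma\to0$. Otherwise there are $c>0$, $\gamma_k\to0$ and points $r_k,r_k'\to r_0$ with $0\le r_k-r_k'\le\gamma_k$ and
\[
f^+(r_k')-f^+(r_k)\ge\delta f^+(r_k)+c\gamma_k .
\]
In particular $f(r_k')>0$, so $r_k>r_k'>\ol h$ and $f^+=f$ at both points. The left-hand side tends to zero, so $f(r_0)=0$. Dividing by $r_k-r_k'$, we also find $f'(r_0)\le-c$. This contradicts $f\ge0$ on $[r_0,\infty)$.

Apply Theorem \ref{thm:comp} with
\[
\eta=\gamma/2,\qquad R=\gamma/(2K),\qquad \kappa=\kappa(\gamma),\qquad\lambda=0 .
\]
For small $\gamma$ we have $\kappa T<R$, and hence $u\le v+\gamma/2$ in $\R^n\times[0,T)$. Letting $\gamma\to0$ proves \eqref{up}.

The function $-f(-r)$ satisfies \eqref{thr} with threshold $-\ol h$. Therefore, if $\ol h>-\infty$, we also have
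\begin{equation}\label{down}
u^+(x,t)\wedge\ol h\le u^-(x,(1+\delta)t)\wedge\ol h .
\end{equation}
Let $\delta\to0$ in \eqref{up} and \eqref{down}. Dilations are continuous in $L^1_{\rm loc}$, so $u^+\le u^-$ a.e. Taking pointwise limits, both as written and with $t/(1+\delta)$ in place of $t$, we obtain $(u^+)_*\le u^-$ and $u^+\le(u^-)^*$. Together with $u^-\le u^+$, this is \eqref{NF}.
\end{proof}

\subsection{Fattening at a collision of three shocks}
Let $n=1$ and $F'=f$. Call a pair $a<b$ a \emph{strict shock} if $F$ lies strictly above its chord on $(a,b)$ and $f(a)>f[a,b]>f(b)$. Equivalently, the second divided difference of $F$ at $a,r,b$ is negative for all $r\in[a,b]$. Since $F\in C^2$, this is an open condition on $(a,b)$. It implies
\begin{equation}\label{ol}
f[r,b]\le f[a,b]\le f[a,r]\qquad\text{for } a\le r\le b,
\end{equation}
where $f[r,r]:=f(r)$. Part (b) of the next lemma is a classical fact about conservation laws; compare \cite{Liu}.

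\begin{lem}\label{lem:wave}
Assume (A3). Let $g:\R\to[a,b]$ be nondecreasing, and let $U$ be the entropy solution of $U_t+F(U)_x=0$ with datum $g$, taken to be nondecreasing in $x$ for each $t$.
\begin{enumerate}
\item[{\rm(a)}] $U^*$ and $U_*$ are a proper subsolution and a proper supersolution of \eqref{B}.
\item[{\rm(b)}] Let $(a,b)$ be a strict shock. Let $g$ be smooth, with $g=a$ on $(-\infty,-1]$ and $g(x)+g(-x)=a+b$. Then for all large $t$ we have $U=a$ if $x<f[a,b]\,t$, and $U=b$ if $x>f[a,b]\,t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The solutions of $U_t+F(U)_x=\ep U_{xx}$ with datum $g$ are nondecreasing in $x$, so they solve $U_t+f(U)|U_x|=\ep U_{xx}$. They converge to $U$ in $C([0,T];L^1_{\rm loc})$ by \cite{K}. By monotonicity in $x$, their half-relaxed limits are $U(x\pm0,t)$, and these coincide with $U^*$ and $U_*$. Now apply Proposition \ref{prop:stab}.

(b) Let $V_0$ be the convex primitive of $g$ that equals $ax\vee bx$ for $|x|\ge1$. Its Legendre transform $W$ is $1$-Lipschitz on $[a,b]$ and vanishes at $a$ and $b$. We have $U=V_x$, where $V$ is the viscosity solution of $V_t+F(V_x)=0$ with datum $V_0$. By Hopf's formula for convex data \cite{BE},
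\[
V(x,t)=\max_{a\le h\le b}\{hx-W(h)-tF(h)\}.
\]
The function $F$ exceeds its chord by at least $c\,((h-a)\wedge(b-h))$ for some $c>0$. For $t\ge1/c$ the maximum is therefore attained at an endpoint, and $V=(ax-tF(a))\vee(bx-tF(b))$.
\end{proof}

Reflection in $x$ gives the corresponding statements for nonincreasing data. The flux is then $-F$, and the shock has velocity $-f[a,b]$.

\begin{proof}[Proof of Theorem \ref{thm:class}(b)]
It is enough to treat $n=1$. Indeed, for a function of $(x_1,t)$ alone, every test function has a local extremum in the remaining variables at the test point, so the test reduces to a one-dimensional one.

\emph{Step 1: four levels.} By \eqref{sign}, $\max_{[r_1,r_2]}F>F(r_1)\vee F(r_2)$. Choose a regular value of $F$ strictly between these two numbers. Let $(h_2,h_3)\subset(r_1,r_2)$ be a component of the set where $F$ exceeds it. Then $(h_2,h_3)$ is a strict shock with $f[h_2,h_3]=0$.

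Take $h_1\in(r_1,h_2)$ so close to $h_2$ that $(h_1,h_3)$ is a strict shock and $0<f[h_1,h_3]<-f(h_3)$. Then take $h_4\in(h_3,r_2)$ so close to $h_3$ that $(h_1,h_4)$ and $(h_2,h_4)$ are strict shocks and
\begin{equation}\label{speeds}
0<s_2:=-f[h_2,h_4]<s_1:=f[h_1,h_4]<\sigma:=\min_{[h_3,h_4]}(-f).
\end{equation}

\emph{Step 2: the solution before the collision.} Let $U_1,U_2,U_3$ be waves as in Lemma \ref{lem:wave}(b). From left to right, $U_1$ goes from $h_1$ to $h_4$, $U_2$ from $h_4$ to $h_2$, and $U_3$ from $h_2$ to $h_3$. After some time $T_0$ they are single shocks located at $s_1t$, $s_2t$ and $0$. Up to time $T_0$ they are locally constant outside a fixed bounded interval. For large $T$, set
\[
u(x,t)=U_1(x+s_1T,t)+U_2(x+s_2T,t)+U_3(x,t)-h_4-h_2,\qquad 0\le t<T .
\]
The regions where the three waves vary are disjoint for $t<T$. So $u$ agrees locally with a translate of one of them, and is a proper solution for $t<T$. Its initial value is smooth and has a compactly supported derivative.

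The three shocks meet at $\hat z=(0,T)$. For small $\tau>0$,
\begin{equation}\label{fan}
u(-s\tau,T-\tau)=
\begin{cases}
h_1 & \text{if } s>s_1,\\
h_4 & \text{if } s_2<s<s_1,\\
h_2 & \text{if } 0<s<s_2,\\
h_3 & \text{if } s<0 .
\end{cases}
\end{equation}

\emph{Step 3: two continuations.} Let $R_{13}$ be the entropy solution of the Riemann problem with left state $h_1$, right state $h_3$ and flux $F$. Let $R_{43}$ be the one with left state $h_4$, right state $h_3$ and flux $-F$. Note that $R_{13}\le h_3$, and that $R_{43}(x,t)=h_4$ for $x<\sigma t$. For $t\ge T$, continue $u$ in the two ways
\[
u^{(1)}(x,t)=R_{13}(x,t-T),\qquad
u^{(2)}(x,t)=\begin{cases}h_1&\text{if } x\le s_1(t-T),\\ R_{43}(x,t-T)&\text{if } x>s_1(t-T).\end{cases}
\]
Since $s_1<\sigma$, Lemma \ref{lem:wave} shows that both are proper solutions away from $\hat z$. They differ by at least $h_4-h_3$ in the open wedge $s_1(t-T)<x<\sigma(t-T)$.

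\emph{Step 4: the tests at $\hat z$.} Both functions take values in $[h_1,h_4]$. At $\hat z$ their upper envelopes equal $h_4$ and their lower envelopes equal $h_1$. For a test function $\varphi$, write $p=\varphi_x(\hat z)$ and $\pi=\varphi_t(\hat z)$. We may assume $(p,\pi)\ne0$. The level of a test \eqref{sub} is then at least $h_1$, and that of a test \eqref{super} is at most $h_4$.

For the subsolution property we must show that $\pi+f[a,h_4]|p|\le0$. Here $a\in[h_1,h_4)$ is the level in \eqref{sub}, and $a=h_4$ stands for the viscosity test. In either case $\varphi\ge\varphi(\hat z)$ where $u=h_4$ near $\hat z$. So \eqref{fan} gives
\[
\pi+sp\le0\qquad\text{for } s_2\le s\le s_1 .
\]
If $p\ge0$, we conclude from $f[a,h_4]\le s_1$, which follows from \eqref{ol}. If $p<0$, then $a\ge h_2$, since otherwise \eqref{fan} would give $\pi+sp\le0$ for all $s<0$. Hence $f[a,h_4]\le-s_2$ by \eqref{ol}, and
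\[
\pi+f[a,h_4]|p|\le\pi+s_2p\le0 .
\]

For the supersolution property we must show that $\pi+f[h_1,b]|p|\ge0$, where $b\in[h_1,h_4]$ and $b=h_1$ stands for the viscosity test. Now $\varphi\le\varphi(\hat z)$ where $u=h_1$ near $\hat z$, so $\pi+sp\ge0$ for all $s\ge s_1$. Thus $p\ge0$ and $\pi+s_1p\ge0$. Since $f[h_1,b]\ge s_1$ by \eqref{ol}, the proof is complete.
\end{proof}

\begin{ex}\label{ex}
Take $f(r)=-r$ for $|r|\le8$, so that the equation is $u_t=u|u_x|$ in this range, and let
\[
(h_1,h_2,h_3,h_4)=(-7,-2,2,4).
\]
The incoming shocks separate the states $-7,\,4,\,-2,\,2$ and have velocities $3/2$, $1$ and $0$. In $u^{(1)}$ the state $4$ disappears at the collision, and one shock from $-7$ to $2$ leaves with velocity $5/2$. In $u^{(2)}$ the state $4$ reopens from a single point, between shocks with velocities $3/2$ and $3$.
\end{ex}

\begin{rem}
No selection rule can restore continuous dependence. Let $u_0$ be the datum of Theorem \ref{thm:class}(b), and let $c>0$. By Corollary \ref{cor:weak}, every proper solution with datum $u_0+c$ lies above $u^{(2)}$, and every one with datum $u_0-c$ lies below $u^{(1)}$. Hence every selection of proper solutions is discontinuous at $u_0$ as a map from $BUC(\R^n)$ to $L^1_{\rm loc}$.
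\end{rem}

\appendix
\section{Proof of the comparison theorem}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $L$ be the constant in (A1) for $H^1$. Suppose that the conclusion fails at $(\hat x,\hat y,\hat t)$. For $Z=(x,t,y,s)$ with $0\le t<T$ and $0\le s\le T$, define
\begin{align*}
w(Z)&:=u(x,t)-v(y,s)-\eta-\lambda't,\\
\rho(Z)&:=\sqrt{|x-y|^2+\alpha^2}+\kappa't+\alpha\sqrt{1+|x|^2}+\frac{\alpha}{T-t}+\frac{(t-s)^2}{\beta}.
\end{align*}
Put $\hat Z=(\hat x,\hat t,\hat y,\hat t)$. We can fix $\lambda'>\lambda$, $\kappa'>\kappa$ and $\theta,\alpha>0$ such that
\[
w(\hat Z)\ge\theta,\qquad \rho(\hat Z)<R,\qquad \eta+\lambda'T+\theta\le\gamma,\qquad \kappa+L\alpha<\kappa' .
\]
These conditions do not involve $\beta>0$.

The set $\{\rho\le R\}$ is compact, and on it $t\le T-\alpha/R$ and $|t-s|\le\sqrt{R\beta}$. As $\beta\to0$, its points with $ts=0$ accumulate only where $t=s=0$ and $|x-y|\le R$, and there $w\le0$. By upper semicontinuity, we can fix $\beta$ so that
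\begin{equation}\label{inter}
0<t,s<T\qquad\text{whenever } \rho\le R \text{ and } w\ge\theta/2 .
\end{equation}
With $p:=-\nabla_y\rho$, we have
\begin{equation}\label{drho}
|p|\le1,\qquad|\nabla_x\rho-p|\le\alpha,\qquad\rho_t+\rho_s\ge\kappa' .
\end{equation}
Let
\[
\ell:=\min\{\rho(Z): w(Z)\ge\theta\}<R,\qquad \theta_0:=\sup\{w(Z):\rho(Z)<\ell\}\le\theta,
\]
where $\sup\emptyset=-\infty$. We distinguish whether or not $w$ jumps at distance $\ell$.

\emph{Case 1: $\theta_0<\theta$.} Let $Z_0=(x_0,t_0,y_0,s_0)$ attain the minimum $\ell$. Choose $\theta_1\in(\theta_0\vee0,\theta)$, and put
\[
b=u(x_0,t_0),\qquad a=v(y_0,s_0),\qquad \mu=\eta+\lambda't_0+\theta_1 .
\]
Then $\eta\le\mu\le\gamma$ and $b-a>\mu$. Since $w\le\theta_0<\theta_1$ on $\{\rho<\ell\}$, we have
\begin{align*}
u(x,t)&\le a+\mu &&\text{if } \rho(x,t,y_0,s_0)<\ell \text{ and $t$ is close to } t_0,\\
v(y,s)&\ge b-\mu &&\text{if } \rho(x_0,t_0,y,s)<\ell .
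\end{align*}
By \eqref{inter}, we may apply \eqref{sub} with $\varphi=\rho(\cdot,\cdot,y_0,s_0)-\ell$, and \eqref{super} with $\varphi=\ell-\rho(x_0,t_0,\cdot,\cdot)$. At $Z_0$ this gives
\[
\rho_t+H^1[a+\mu,b](\nabla_x\rho)\le0\le-\rho_s+H^2[a,b-\mu](p).
\]
The two intervals lie in $[-M-|\eta|,M+|\eta|]$ and differ by the translation $\mu$. Passing to recession functions in \eqref{HH}, we get
\[
H^2_\infty(r,p)-H^1_\infty(r+\mu,p)\le\kappa|p|\qquad\text{for } a\le r\le b-\mu .
\]
Averaging over $r$ and using \eqref{drho}, we obtain $\kappa'\le\kappa+L\alpha$, a contradiction.

\emph{Case 2: $\theta_0=\theta$.} For small $\sigma>0$, the function $w-\sigma/(\ell-\rho)$ attains a maximum larger than $\theta/2$ on $\{\rho<\ell\}$. At the maximum point we have $\theta/2<w<\theta$, by the definition of $\ell$. Hence \eqref{inter} applies, and $\eta\le u(x,t)-v(y,s)\le\gamma$.

With $k=\sigma/(\ell-\rho)^2>0$, the viscosity inequalities read
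\[
\lambda'+k\rho_t+H^1(u(x,t),k\nabla_x\rho)\le0\le-k\rho_s+H^2(v(y,s),kp).
\]
By \eqref{HH} and \eqref{drho}, it follows that $\lambda'+k\kappa'\le\lambda+k(\kappa+L\alpha)$. This is again a contradiction.
\end{proof}

\end{document}
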